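\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\DeclareMathOperator{\row}{row}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Flat solutions of the spatial $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wintner asked whether $N>3$ bodies can stay coplanar, in a plane that moves, without the help of a symmetry. For every $N$ and all masses we list the subsystems made of such motions, and all such motions of constant affine shape. Four families are forced by symmetry. There is exactly one more: an affinely regular hexagon of equal masses, with $7/4$ of that mass at its center. For individual solutions of varying affine shape the question remains open.
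\end{abstract}

\maketitle

\section{Results}

Three bodies lie in a plane at every instant, and that plane usually moves. For four or more bodies this behavior is exceptional. In \S 389bis of \cite{Wintner}, Wintner gave examples built from symmetry and asked whether symmetry is necessary. The question is Problem 2 in the list of Albouy, Cabral and Santos \cite{ACS}.

Throughout, the masses are positive and the center of mass is at the origin. A solution in $\R^3$ is \emph{flat} if at each instant the bodies lie in some plane. It is \emph{planar} if one plane serves for all time. Montgomery and Yu \cite{MY} recently proved that a four-body solution ending in total collision is planar as soon as its limiting shape is planar. We study the same passage, from planar configurations to planar solutions, away from total collision, where it can fail.

The classical examples are not isolated solutions. They fill out subsystems.

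\begin{definition}
A \emph{subsystem} is a connected smooth submanifold $\mathcal M$ of the collision-free configuration space such that every solution starting on $\mathcal M$, with velocity tangent to $\mathcal M$, stays on $\mathcal M$ for a short time. A subsystem in $\R^3$ is \emph{flat} if each of its configurations lies in a plane.
\end{definition}

Here are five flat subsystems. In the first three, $f$ is a fixed unit vector, the \emph{axis} is $\R f$, the vector $u$ ranges over $f^\perp$, and the $y$'s are real variables.
\begin{enumerate}
\item[(a)] Two equal masses are at $\pm u+yf$, and all other bodies are on the axis.
\item[(b)] $N=4$. Two masses $m$ are at $m'u\pm yf$, and two masses $m'$ are at $-mu\pm y'f$.
\item[(c)] Four equal masses are at $\pm u\pm yf$. The other bodies form pairs of equal masses at $\pm y_jf$, except perhaps for one body at the origin.
\item[(d)] $N=4$ or $5$. Two equal masses are at $\pm q_1$, two equal masses are at $\pm q_2$, and the fifth body, if there is one, is at the origin.
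\item[(e)] $N=7$. Six masses $m$ are at $\pm q_1,\pm q_2,\pm q_3$, where
$$q_1+q_2+q_3=0,$$
and a mass $7m/4$ is at the origin.
\end{enumerate}
Each contains non-planar solutions. Our main result says that there are no others.

\begin{theorem}\label{thm:main}
Let $N\ge4$ and let the masses be arbitrary. A flat subsystem of the spatial $N$-body problem which contains a non-planar solution is contained in one of the subsystems {\rm (a)--(e)}, for some numbering of the bodies and some choice of axis. In particular there is none when the masses are pairwise distinct.
\end{theorem}

Each of (a)--(d) is the full fixed set of a group of isometries permuting equal masses. These are examples of Wintner's kind, and we claim no novelty for them. We have not found (e) in the literature, and it is different in nature. Its typical solution has only the symmetry $q\mapsto-q$, which by itself would let $q_1,q_2,q_3$ span $\R^3$. The bodies stay coplanar because of a cancellation that occurs only at the mass ratio $7/4$.

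So, for subsystems, Wintner's question has a two-part answer. Some symmetry is always present. But symmetry is not always the reason for flatness, and the hexagon is the only exception.

For one natural class of motions we can treat individual solutions. Recall that a solution is \emph{homographic} if the ratios of its mutual distances are constant. We replace similarities by arbitrary linear maps.

\begin{theorem}\label{thm:affine}
Consider a solution of the $N$-body problem in $\R^d$, $N\ge4$, whose configuration spans a plane at some instant and is at all times a linear image of the configuration at that instant. Then either the solution is homographic, or its masses and positions are as in {\rm (d)} or {\rm (e)}, with $q_i\in\R^d$.
\end{theorem}

Both theorems rest on a classification of the linear relations among the bodies that the flow can preserve. It holds in every dimension.

\begin{theorem}\label{thm:relations}
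Fix $d\ge1$ and a system of relations $\sum_a c_aq_a=0$ with real coefficients, including $\sum_a m_aq_a=0$. Suppose that it forces no collision and leaves at least two of the vectors $q_a\in\R^d$ free. Its collision-free solutions are preserved by the flow, for all initial velocities obeying the same relations, exactly in the following cases:
\begin{enumerate}
\item[(i)] the only relation is $\sum_a m_aq_a=0$;
\item[(ii)] the relations say that the bodies form antipodal pairs of equal masses, except perhaps for one body at the origin;
\item[(iii)] the relations and masses are those of {\rm (e)}.
\end{enumerate}
\end{theorem}

When only one vector is left free, the corresponding list consists of the collinear central configurations of Euler and Moulton.

\begin{remark}
We do not settle Wintner's question in full. A flat non-planar solution whose affine shape varies, and which lies in no flat subsystem, is not excluded by our arguments. We know of no such solution. Excluding one is a problem of the same type as Saari's conjecture, in which a single orbit must be shown not to obey an algebraic constraint. See Problem 3 of \cite{ACS}, and \cite{Moeckel, MC} for Saari's conjecture with three bodies and with four equal masses in the plane.
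\end{remark}

{\it Sketch of the proof of Theorem \ref{thm:main}.} A subsystem is an open piece of a linear space. On it, distances that are not proportional have different complex zeros. The tangency of the force therefore splits into one condition for each class of proportional distances.

For the linear spaces of Theorem \ref{thm:relations} the classes are directions. The condition says that in each direction, every line through two or more bodies carries a collinear central configuration, all with the same multiplier. A body alone on its line must lie on a prescribed hyperplane. Applied to the vertices of the convex hull, this forces a planar configuration to be a triangle, a rhombus or a regular polygon. Among the remaining regular polygons only the hexagon survives, because its long diagonals can use the central mass. Plane sections then give the classification in all dimensions.

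Finally, a linear space of flat configurations has one of a few normal forms. Each normal form that can occur leads to a configuration on our list, possibly in a higher dimension.

Several ingredients are borrowed. The matrix form of Newton's equations is that of Albouy and Chenciner \cite{AC}. The use of complex zeros of distances goes back to the classical theorem on isosceles solutions \cite[\S389]{Wintner}, and the two null directions of the plane are basic in \cite{AK}. Our polygon argument is close to the characterization of affinely regular polygons by their slopes \cite{Jamison}. The normal forms in Lemma \ref{lem:rank} are the known ones for spaces of matrices of rank two \cite{Atkinson, EH}. We prove what we need of the last two.

\section{Recalling the matrix form of Newton's equations}

Set
$$H=\Big\{x\in\R^N:\sum m_ax_a=0\Big\},\qquad \langle x,y\rangle=\sum m_ax_ay_a .$$
The configuration space is $\E=H\otimes\R^d$, with the mass inner product. The configuration $x\otimes u$ places body $a$ at $x_au$. Operators on $H$ act on $\E$ through the first factor.

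For a pair $e=\{a,b\}$ with $a<b$ write $x_e=x_a-x_b$, $q_e=q_a-q_b$ and $r_e=|q_e|$. Define a symmetric operator $B_e\ge0$ on $H$ by
$$\langle B_ex,y\rangle=m_am_b\,x_ey_e .$$
Its only nonzero components are $(B_ex)_a=m_bx_e$ and $(B_ex)_b=-m_ax_e$. Newton's equations are
\begin{equation}\label{eq:newton}
\ddot q=-A(q)q,\qquad A(q)=\sum_e r_e^{-3}B_e .
\end{equation}

The \emph{row space} of $q$ is $\row(q)=\{(v\cdot q_a)_a:v\in\R^d\}\subset H$. Its dimension, the \emph{rank} of $q$, is the dimension of the span of the bodies.

For a subspace $W\subset H$, define points $p_a\in W$ by
$$\langle p_a,x\rangle=x_a\quad\text{for all }x\in W .$$
We call $(p_1,\dots,p_N)$ the \emph{model} of $W$. It spans $W$, and $\sum m_ap_a=0$. The configurations in $W\otimes\R^d$ are exactly the linear images $q_a=Mp_a$ of the model, with $M:W\to\R^d$. We only meet subspaces for which $W\otimes\R^d$ has a collision-free element, so the $p_a$ are distinct.

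We use two classical facts about solutions in $\R^3$.
\begin{enumerate}
\item[(F1)] A solution whose configuration is collinear at every instant is planar \cite[\S\S326--331]{Wintner}.
\item[(F2)] A flat homographic solution is planar \cite[\S371]{Wintner}.
\end{enumerate}

We keep track of complex poles with valuations $v$, always trivial on $\C$. Our fields are generated over $\C$ by real analytic functions on a connected set. By Chevalley's theorem a valuation on a subfield extends to the whole field. In particular, every nonconstant function has $v>0$ for some $v$. Recall also that a finite sum is nonzero if one of its terms has strictly smaller valuation than all the others.

\section{Linear analysis of subsystems}

\subsection{Subsystems are linear}

Let $L$ be an affine subspace of $\E$ containing a collision-free point. Put two pairs in the same \emph{class} if the polynomials $r_e^2$ are proportional on $L$. For each class $c$ choose a polynomial $Q_c$ and constants $\kappa_e>0$ with $r_e^2=\kappa_e^2Q_c$ for $e\in c$. Then on $L$
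$$A(q)=\sum_cQ_c(q)^{-3/2}A_c,\qquad A_c=\sum_{e\in c}\kappa_e^{-3}B_e .$$

\begin{lemma}\label{lem:linear}
A subsystem is an open subset of a linear subspace $L\subset\E$ such that $A_cL\subset L$ for every class $c$. Conversely, the flow preserves positions and velocities in such a subspace.
\end{lemma}

\begin{proof}
The converse is immediate from \eqref{eq:newton}. Let $\mathcal M$ be a subsystem. For every tangent velocity $w$, the normal part of the force equals the second fundamental form $\mathrm{II}(w,w)$. Taking $w=0$ shows that the force is tangent, and then $\mathrm{II}=0$. So $\mathcal M$ is open in an affine subspace $L=n+L_0$, where $L_0$ is linear and $n\perp L_0$.

Fix $z\perp L_0$ and put $P_c(q)=\langle A_cq,z\rangle$, a polynomial of degree at most one on $L$. Tangency gives
\begin{equation}\label{eq:sum}
\sum_cP_c\,Q_c^{-3/2}=0\quad\text{on }\mathcal M .
\end{equation}

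Suppose $Q_c$ is not constant, and let $g$ be an irreducible complex factor of it. Since $Q_c$ is nonnegative and quadratic, it is a multiple of $g$, of $g^2$ or of $g\bar g$. These cases occur according as $g$ is quadratic, real linear up to a scalar, or neither. So $g$ determines $Q_c$ up to a constant, and divides no other $Q_{c'}$.

Extend the order of vanishing along $g=0$ to a valuation on the field generated by the polynomials and the $Q_{c'}^{1/2}$. If $P_c\neq0$, the term of \eqref{eq:sum} indexed by $c$ has valuation at most $1-\frac32<0$, while all other terms have valuation at least $0$. Hence $P_c=0$. At most one class has constant $Q_c$, and \eqref{eq:sum} now shows that its $P_c$ vanishes too.

Thus $A_cL\subset L_0$ for all $c$. In particular $\langle A_cn,n\rangle=0$ for all $c$. Since $\sum_cA_c$ is positive definite, $n=0$.
\end{proof}

\subsection{One direction at a time}

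Consider distinct points $p_a$ with masses $m_a$ in a Euclidean vector space. A \emph{direction} is a line $D$ through the origin parallel to some $p_a-p_b$. Lines parallel to $D$ are \emph{$D$-lines}. Given a unit vector $\delta\in D$, the \emph{height} of $p_a$ is $h_a=\langle p_a,\delta\rangle$.

\begin{definition}
The configuration is \emph{linewise central} if for every direction $D$ there is $\lambda>0$ such that, for all $a$,
\begin{equation}\label{eq:line}
\sum_b m_b\,\frac{h_a-h_b}{|h_a-h_b|^3}=\lambda h_a .
\end{equation}
The sum runs over the other bodies on the $D$-line through $p_a$.
\end{definition}

For the model of a subspace $W$, and a direction $D$, put
$$A_D=\sum_{p_e\in D}|p_e|^{-3}B_e .$$

\begin{lemma}\label{lem:direction}
For $x\in W$ we have $A_Dx=\langle x,\delta\rangle A_D\delta$. The model is linewise central if and only if $A_DW\subset W$ for every direction $D$.
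\end{lemma}

\begin{proof}
As an element of $H$, the vector $\delta$ has components $h_a$. If $p_e\in D$ then $p_e=h_e\delta$, so $x_e=\langle x,\delta\rangle h_e$. This gives the formula. The left side of \eqref{eq:line} is $(A_D\delta)_a$, so \eqref{eq:line} says that $A_D\delta=\lambda\delta$, and this implies $A_DW\subset W$.

Conversely, suppose $A_DW\subset W$. The symmetric operator $A_D|_W$ kills $\delta^\perp$, so $A_D\delta=\lambda\delta$ with $\lambda=\langle A_D\delta,\delta\rangle>0$.
\end{proof}

We record four consequences of \eqref{eq:line}.
\begin{enumerate}
\item[(L1)] A body alone on its $D$-line has height zero.
\item[(L2)] On each $D$-line, $\sum m_ah_a=0$. If the line carries two or more bodies, the two outermost have nonzero heights.
\item[(L3)] If a $D$-line carries exactly two bodies, at distance $\ell$, then $\lambda=(m_a+m_b)/\ell^3$.
\item[(L4)] Let $\Pi$ be an affine subspace spanned by some of the bodies, and $c$ its point nearest the origin. The bodies in $\Pi$ form a linewise central configuration with origin $c$, and $c$ is their center of mass.
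\end{enumerate}
For (L2), multiply \eqref{eq:line} by $m_a$ and sum. For (L3), subtract the two equations. For (L4), note that moving the origin to $c$ does not change heights in directions parallel to $\Pi$, and apply (L2) to these directions. We call the configuration in (L4) the \emph{section} by $\Pi$.

\subsection{The hexagon}\label{ss:hexagon}

Put six masses $m$ at $\pm q_1,\pm q_2,\pm q_3$ and a mass $m_0$ at the origin. The flow preserves this arrangement. With $F(q)=q/|q|^3$,
$$\ddot q_i=-\Big(m_0+\frac m4\Big)F(q_i)-m\sum_{j\ne i}\big(F(q_i-q_j)+F(q_i+q_j)\big).$$
Sum over $i$. The terms $F(q_i-q_j)$ cancel in pairs. If $q_1+q_2+q_3=0$, then $F(q_i+q_j)=-F(q_l)$, where $l$ is the third index, and each $l$ occurs twice. Therefore
\begin{equation}\label{eq:hexagon}
\ddot q_1+\ddot q_2+\ddot q_3=\Big(\frac{7m}4-m_0\Big)\big(F(q_1)+F(q_2)+F(q_3)\big).
\end{equation}
For $m_0=7m/4$ the force is tangent to the subspace $q_1+q_2+q_3=0$. So (e) is a subsystem, in any dimension. The initial values of $q_1,q_2,\dot q_1,\dot q_2$ are free. If they span $\R^3$, the solution is flat and not planar.

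\subsection{Individual solutions}

In the plane, the splitting by directions holds along a single orbit. The reason is that a nonzero binary quadratic form has at most two null directions.

\begin{proposition}\label{prop:single}
Let $\dim W=2$, and let $q(t)\in W\otimes\R^d$ be a solution which has rank two at some instant and is not homographic. Then the model of $W$ is linewise central.
\end{proposition}

\begin{proof}
Write $q_a(t)=M(t)p_a$, and work on an interval where $M(t)$ has rank two. There $\row(q)=W$ and $\row(\ddot q)\subset W$, so \eqref{eq:newton} gives $A(q)W\subset W$.

For each direction $D$ choose a unit vector $\delta_D\in D$, and put $\rho_D(t)=|M(t)\delta_D|$. Then $A(q)=\sum_D\rho_D^{-3}A_D$. Let $n_D$ be the component of $A_D\delta_D$ orthogonal to $W$. By Lemma \ref{lem:direction},
\begin{equation}\label{eq:normal}
\sum_D\rho_D(t)^{-3}\langle x,\delta_D\rangle\,n_D=0\quad\text{for all }x\in W ,
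\end{equation}
and it suffices to show that every $n_D$ vanishes.

Fix a direction $D_1$. The solution is analytic and not homographic, so some ratio $\rho_{D_1}/\rho_{D'}$ is not constant. Choose a valuation on the field generated by the $\rho_D$ for which this ratio has positive value. With $\mu=\min_Dv(\rho_D)$ we get $v(\rho_{D_1})>\mu$.

A binary quadratic form is determined by its values in three directions. So every $\rho_D^2$ is a linear combination, with constant coefficients, of any three of them. It follows that at most two directions have $v(\rho_D)>\mu$.

Choose $x\in W$ not orthogonal to $D_1$, but orthogonal to the second such direction if there is one. In each component of \eqref{eq:normal}, the terms with $D\ne D_1$ then have valuation at least $-3\mu$. The term with $D=D_1$, if nonzero, has smaller valuation. Hence $n_{D_1}=0$.
\end{proof}

\section{Proof of two theorems via a crucial proposition}

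\begin{proposition}\label{prop:crucial}
A linewise central configuration spanning a Euclidean space of dimension $k\ge2$ is one of the following:
\begin{enumerate}
\item[(i)] a simplex, with $N=k+1$;
\item[(ii)] a cross-polytope $\pm\alpha_1e_1,\dots,\pm\alpha_ke_k$, with the $e_i$ orthonormal and with equal masses at opposite vertices, with or without a body at the origin;
\item[(iii)] a regular hexagon of equal masses $m$ centered at the origin, with a mass $7m/4$ at the origin.
\end{enumerate}
\end{proposition}

We prove this in the next section.

{\bf Proof of Theorem \ref{thm:relations}.} The relations define a space $L=W\otimes\R^d$ with $\dim W\ge2$. On $L$ we have $r_e^2=|Mp_e|^2$ with $M$ arbitrary. So the classes are the directions of the model, and the $A_c$ are positive multiples of the $A_D$. If the flow preserves $L$, Lemmas \ref{lem:linear} and \ref{lem:direction} show that the model is linewise central. The three cases of Proposition \ref{prop:crucial} give the three cases of the theorem.

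Conversely, case (i) is trivial, case (ii) is the fixed set of a symmetry, and case (iii) is \eqref{eq:hexagon}. \qed

{\bf Proof of Theorem \ref{thm:affine}.} Let $W$ be the row space at the given instant. Then $q(t)\in W\otimes\R^d$ for all $t$. If the solution is not homographic, Propositions \ref{prop:single} and \ref{prop:crucial} apply with $k=2$. Since $N\ge4$, the model is not a triangle. The other two cases give (d) and (e). \qed

\section{Proof of the crucial proposition, Proposition \ref{prop:crucial}}

\subsection{The plane}

Let $k=2$. Let $P$ be the convex hull of the bodies. Number its $n\ge3$ vertices $v_a$ counterclockwise, with $a\in\mathbb Z$ and $v_{a+n}=v_a$. The origin is the center of mass, so it is interior to $P$.

If a $D$-line meets $P$ only at $v_a$, then $D\perp v_a$ by (L1). This applies to the direction of $v_{a+1}-v_{a-1}$, so
\begin{equation}\label{eq:perp}
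v_a\perp v_{a+1}-v_{a-1} .
\end{equation}
Since $v_a\ne0$, it applies to no other direction.

{\it Step 1: the directions.} For $a<b<a+n$ let $\varphi(a,b)$ be the argument of $v_b-v_a$. By convexity we may choose these real numbers so that $\varphi$ is strictly increasing in each variable and $\varphi(b,a+n)=\varphi(a,b)+\pi$. Put
$$\theta_{2a}=\varphi(a-1,a+1),\qquad\theta_{2a+1}=\varphi(a,a+1).$$
This is an increasing sequence. A line through $v_a$ with argument strictly between $\theta_{2a-1}$ and $\theta_{2a+1}$ meets $P$ only at $v_a$. So every direction, with either orientation, has one of the arguments $\theta_j$.

We claim that
\begin{equation}\label{eq:slopes}
\varphi(a,b)=\theta_{a+b}.
\end{equation}
This is the definition when $b-a\le2$. For larger $b-a$, induction gives
$$\theta_{a+b-1}=\varphi(a,b-1)<\varphi(a,b)<\varphi(a+1,b)=\theta_{a+b+1},$$
and \eqref{eq:slopes} follows. In particular $\theta_{j+n}=\theta_j+\pi$. So there are exactly $n$ directions. Among the corresponding lines through a vertex, one meets $P$ only at that vertex, and the other $n-1$ lead to the other vertices.

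{\it Step 2: the other bodies.} Let $z$ be a body that is not a vertex. By Step 1, every vertex is an end of a chord through $z$, where a chord is a segment joining two vertices. So $z$ is not on an edge, because a chord from a vertex off that edge cannot meet the edge's interior.

The chords through $z$ therefore pair off the vertices, and any two of them cross. Each has equally many vertices on its two sides. Hence $n$ is even and $z$ lies on all the diagonals $v_av_{a+n/2}$. There is at most one such body.

{\it Step 3: small $n$.} If $n=3$ the configuration is a triangle. If $n=4$, then \eqref{eq:slopes} makes $P$ a parallelogram. By \eqref{eq:perp} its diagonals are perpendicular and pass through the origin. By (L2) opposite masses are equal. This is case (ii), which in the plane we call a \emph{rhombus}, whether or not the center is occupied.

{\it Step 4: $n\ge5$.} Take five consecutive vertices, say $v_1,\dots,v_5$. Choose affine coordinates with $v_3=(0,0)$, $v_2=(1,0)$ and $v_4=(0,1)$. By \eqref{eq:slopes},
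$$v_1v_4\parallel v_2v_3,\qquad v_2v_5\parallel v_3v_4,\qquad v_1v_5\parallel v_2v_4 .$$
The first two relations give $v_1=(\kappa,1)$ and $v_5=(1,\kappa')$. The third gives $\kappa=\kappa'$. Thus
$$v_{a+2}-v_{a-1}=\kappa\,(v_{a+1}-v_a)$$
with $\kappa$ independent of $a$.

Expand $v_a$ in powers of $\zeta=e^{2\pi i/n}$. A frequency $j\not\equiv0$ can occur only if $\kappa=1+2\cos(2\pi j/n)$, so only one pair $\pm j$ occurs. The vertices run once around a convex polygon, so $j=1$. Hence $v_a=g+\operatorname{Re}(\zeta^aw)$, where $g\in\R^2$ and the real and imaginary parts of $w\in\C^2$ span the plane. With the dot product extended bilinearly, \eqref{eq:perp} becomes
$$\operatorname{Im}\big(\zeta^a\,g\cdot w\big)+\tfrac12\operatorname{Im}\big(\zeta^{2a}\,w\cdot w\big)=0\quad\text{for all }a .$$
The frequencies $\pm1,\pm2$ are distinct modulo $n$. So $g=0$ and $w\cdot w=0$, which says that $P$ is a regular polygon centered at the origin.

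Let $\ell$ be its side. By (L2) on the edges, all vertices have the same mass $m$. The chord $v_{-1}v_2$ is parallel to the edge $v_0v_1$ and has length $\kappa\ell>\ell$. By (L3) it cannot carry only two bodies. Step 2 then shows that $n=6$ and that there is a body, of mass $m_0$ say, at the center.

In this direction $\lambda=2m/\ell^3$. At an end of the long diagonal, \eqref{eq:line} reads
$$\frac{m_0}{\ell^2}+\frac m{4\ell^2}=\frac{2m}{\ell^2}.$$
So $m_0=7m/4$, and we are in case (iii).

\subsection{Higher dimensions}

Let $k\ge3$. By (L4), each plane section is a triangle, a rhombus or a hexagon. In the last two cases its center is the point of its plane nearest the origin.

{\it Step 1: simplices.} Suppose each direction comes from only one pair. Let $\sum c_ap_a=0$ with $\sum c_a=0$. Take heights in the direction of a pair $\{a,b\}$. By (L1) and (L2),
$$c_ah_a+c_bh_b=0,\qquad m_ah_a+m_bh_b=0,\qquad h_a\neq0 .$$
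So $c_a/m_a=c_b/m_b$ for all $a,b$, and $\sum c_a=0$ forces $c=0$. The configuration is a simplex. From now on we may assume that some plane section is not a triangle.

{\it Step 2: lines with three bodies.} Suppose a line carries three or more bodies. Every plane section through this line is a rhombus with occupied center or a hexagon. So the line carries exactly three bodies, and the section is symmetric about the middle one, masses included. The whole configuration is then symmetric about that body, which must be the origin. In particular, every hexagonal section is centered at the origin.

{\it Step 3: an extremal direction.} Let $\Pi$ be the plane of a section that is not a triangle. Let $c$ be its center and $R$ its set of vertices. Let $\Pi'\neq\Pi$ be any translate of $\Pi$ containing a body. Choose a linear form $\psi$ which separates the bodies. Let $p$ be the body in $\Pi'$ where $\psi$ is largest, and $v$ the point of $R$ where $\psi$ is smallest.

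Let $D$ be the direction of $p-v$, with height function $h$. The body $v$ is outermost on its $D$-line. Otherwise Step 2 would make $v$ a center of symmetry of the configuration, hence the center of the section by $\Pi$. By (L2) we may assume $h(v)>0$.

\emph{Claim. Let $v'\in R\setminus\{v\}$ have $h(v')\ne0$, and suppose the section by the plane $\Sigma$ through $p,v,v'$ is not a hexagon. Then it is a rhombus with diagonal $vv'$, and $h(v')=-h(v)$.}

The $D$-lines through $v$ and $v'$ are distinct and lie in $\Sigma$. Each carries at least two bodies, by (L1). So the section is a rhombus, and these lines are opposite sides. If $v'$ were adjacent to $v$, the fourth vertex $p+v'-v$ would be a body in $\Pi'$ with larger $\psi$ than $p$. So $v'$ is opposite $v$. The center of the rhombus has height zero, which proves the claim.

{\it Step 4: there are no hexagons.} Suppose $R$ is a hexagon, and let $v',v''$ be the neighbors of $v$. The origin is in $\Pi$ but not on the lines $vv'$ and $vv''$. So the corresponding planes $\Sigma$ miss the origin, and their sections are not hexagons. The claim gives $h(v')\le0$ and $h(v'')\le0$. But $v=v'+v''$ and $h(v)>0$, a contradiction.

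{\it Step 5: every rhombus is centered at the origin.} Now $R$ is a rhombus. Let $v',v''$ be the neighbors of $v$, and $v^*$ the opposite vertex. By the claim,
$$h(v)+h(v^*)=h(v')+h(v'')\le0 ,$$
so $h(v^*)\ne0$. By the claim again, the section through $p,v,v^*$ is a rhombus with diagonal $vv^*$, and so has center $c$.

Thus $c$ is orthogonal to $p-c$ as well as to all vectors parallel to $\Pi$. It follows that $\langle c,p_a-c\rangle=0$ for every body in $\Pi$ or $\Pi'$. Since $\Pi'$ was arbitrary, this holds for all bodies. Averaging with the masses gives $c=0$.

{\it Step 6: conclusion.} Fix a rhombic section, one of its vertices $v$, and a body $z$ outside its plane. In the direction of $z-v$ the body $v$ has nonzero height, and hence so does $-v$. By (L1), the section through $z,v,-v$ is not a triangle. It is therefore a rhombus centered at the origin, and $-z$ is a body with the same mass as $z$.

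So the configuration is symmetric about the origin. If $z,z'$ are nonzero bodies with $z'\ne\pm z$, then $\pm z,\pm z'$ are not collinear, by Step 2. They are the vertices of a rhombus, so $z\perp z'$. This is case (ii). \qed

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:linear}, our flat subsystem is open in a linear space $L\subset H\otimes\R^3$ with $A_cL\subset L$ for all classes $c$. Every element of $L$ has rank at most two, since the $3\times3$ minors vanish on an open set. No fixed plane contains all the configurations of $L$. Let $W$ be the sum of the row spaces of the elements of $L$, and put $k=\dim W$.

By (F1), the given non-planar solution has rank two at some instant. By (F2), it is not homographic. If $k=2$, Propositions \ref{prop:single} and \ref{prop:crucial} show that $W\otimes\R^3$, which contains $L$, is (d) or (e). For the rest of the section we assume $k\ge3$.

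\begin{lemma}\label{lem:rank}
There are unit vectors $x\in H$ and $f\in\R^3$ such that every $q\in L$ has the form
\begin{equation}\label{eq:form}
q=x\otimes u+y\otimes f,\qquad u\in f^\perp,\quad y\in H .
\end{equation}
\end{lemma}

\begin{proof}
Identify $q\in L$ with the linear map $M:W\to\R^3$ for which $q_a=Mp_a$. No nonzero vector of $W$ is killed by all these maps. Choose $M_0\in L$ of rank two, and bases in which
$$M_0=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad M=\begin{pmatrix}P&B\\C&E\end{pmatrix}.$$
Here $P$ is $2\times2$ and $C=(\gamma_1,\gamma_2)$ is a row. The blocks are linear functions of $M\in L$. Since $M_0+tM$ has rank two for small $t$, its Schur complement $tE-t^2C(I+tP)^{-1}B$ vanishes. Hence, identically on $L$,
$$E=0,\qquad CB=0,\qquad CPB=0 .$$
The block $C$ is not identically zero, because $L$ does not lie in a fixed plane. The block $B$ is not identically zero, because $k\ge3$.

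Suppose first that the values of $C$ span a line. After a change of bases preserving the form of $M_0$, we have $\gamma_2=0$. Then $CB=0$ kills the first row of $B$, and $CPB=0$ kills the entry $P_{12}$. So the first and third rows of every $M$ are multiples of one fixed linear form on $W$. This gives \eqref{eq:form}, with $f$ along the second basis vector of $\R^3$.

It remains to exclude the case where $\gamma_1,\gamma_2$ are independent linear forms on $L$. Put $C^\perp=(\gamma_2,-\gamma_1)^T$. By $CB=0$, each column of $B$ is a constant multiple of $C^\perp$. As the maps $M$ have no common kernel, $k=3$, and we may take $B=C^\perp$. Next, $CPC^\perp=0$ gives $PC^\perp=\kappa C^\perp$ for some linear form $\kappa$ on $L$. Polarizing this identity shows that $C(M)=0$ implies $M=\kappa(M)M_0$.

The linear map $j:L\to W$ given by $j(M)=(\gamma_2,-\gamma_1,-\kappa)^T$ is therefore an isomorphism, and $Mj(M)=0$. Every nonzero $M\in L$ has rank two: either it is a multiple of $M_0$, or both $B$ and $C$ are nonzero. So $\ker M=\R\,j(M)$, and $r_e=|Mp_e|$ vanishes exactly on the line $j^{-1}(\R p_e)$.

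Pairs in the same class $c$ thus have parallel vectors $p_e$. For collision-free $q\in L$, the configuration $A_cq$ then has rank one. It lies in $L$, which has no element of rank one. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
We have $W=\R x\oplus Y$ with $Y\perp x$, and
$$L=(x\otimes f^\perp)\oplus(Y\otimes f).$$
The model of $W$ is linewise central. The reflection $\sigma$ of $W$ which fixes $Y$ and reverses $x$ permutes its directions.
\end{lemma}

\begin{proof}
The linear map $q\mapsto u$ sends $L$ onto $f^\perp$, since $L$ does not lie in a fixed plane. Call a pair \emph{vertical} if $x_e=0$, and \emph{slanted} otherwise. As $x$ is not constant, the slanted pairs form a connected graph on the $N$ bodies.

A vertical pair has $r_e^2=y_e^2$. A slanted pair has
$$r_e^2=x_e^2\,(|u|^2+s_e^2),\qquad s_e=y_e/x_e ,$$
where $s_e$ is a linear form on $L$. A vertical and a slanted pair are never in the same class, because their quadratic forms have different ranks. If $|u|^2+s^2=\kappa(|u|^2+s'^2)$ with $\kappa>0$, then $(1-\kappa)|u|^2=\kappa s'^2-s^2$. The right side cannot be semidefinite of rank two, so $\kappa=1$ and $s'=\pm s$.

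A slanted class $c$ therefore consists of the pairs with $s_e=\pm s$, for one linear form $s$. Write $A_c=A^++A^-$, where $A^\pm$ is the sum of $|x_e|^{-3}B_e$ over the pairs with $s_e=\pm s$. If $s=0$, put $A^+=A_c$ and $A^-=0$. For $q$ as in \eqref{eq:form} we have $A^\pm y=\pm s(q)A^\pm x$. The condition $A_cq\in L$ gives
\begin{equation}\label{eq:class}
A_cx=\lambda x,\qquad A_cy=s(q)\,g,\qquad x\otimes\lambda u+s(q)\,g\otimes f\in L ,
\end{equation}
where $\lambda=\langle A_cx,x\rangle>0$ and $g=A^+x-A^-x$.

Let $Y=\{y\in H:y\otimes f\in L\}$. It is invariant under every $A_c$. There is a linear map $T:f^\perp\to Y^\perp$ such that $L$ consists of the configurations \eqref{eq:form} with $y-Tu\in Y$. If $g^\perp$ is the component of $g$ in $Y^\perp$, then \eqref{eq:class} gives
$$s(q)\,g^\perp=\lambda\,Tu .$$
Suppose $T\ne0$. Then $T$ has rank one, and for every slanted class $s(q)=0$ whenever $u=0$. So each $y\in Y$ has $y_e=0$ on all slanted pairs, and $Y=0$. This would give $k\le2$. Hence $T=0$. So $L$ has the stated form, $W=\R x+Y$ and $\dim Y\ge2$. Each $s_e$ is now a linear form on $Y$.

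Let $x'$ be the orthogonal projection of $x$ to $Y$. For a slanted class, $A_c$ is symmetric and preserves $Y$, so $A_cx'=\lambda x'$. By \eqref{eq:class}, $A_c|_Y$ has rank at most one. If $x'\ne0$, every slanted $A_c$ therefore kills $Y\cap x'^\perp$, which is not zero. But a vector killed by all slanted $A_c$ has $y_e=0$ on all slanted pairs, and so vanishes. Hence $x\perp Y$.

In the model of $W=\R x\oplus Y$, identify $Y$ with its dual. A slanted pair has direction $(1,s_e)$. A vertical pair has its direction in $Y$, and two vertical pairs are in the same class exactly when their directions agree.

A vertical class, or the slanted class with $s=0$, thus corresponds to one direction $D$, which $\sigma$ preserves. In these cases $A_D$ is a multiple of $A_c$, and it preserves $\R x$ and $Y$.

For a slanted class with $s\neq0$, \eqref{eq:class} shows that $g\in Y$. So
$$A^\pm x=\tfrac12(\lambda x\pm g)$$
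are nonzero vectors of $W$. Both directions $(1,\pm s)$ occur, and $\sigma$ exchanges them. Their operators $A_D$ are multiples of $A^\pm$. These preserve $W$, since $A^\pm y=\pm s(y)A^\pm x$ for $y\in Y$. Lemma \ref{lem:direction} completes the proof.
\end{proof}

Since $k\ge3$, Proposition \ref{prop:crucial} says that the model of $W$ is a simplex or a cross-polytope. It remains to identify $\sigma$.

{\it The simplex.} Here $W=H$, and $|p_a-p_b|^2=1/m_a+1/m_b$. Directions correspond one-to-one to pairs, and three of them are coplanar exactly when the pairs form a triangle. So $\sigma$ permutes the pairs and preserves triangles. It also preserves adjacency, since two pairs share a body exactly when they lie in a common triangle.

The $N-1\ge3$ pairs containing a given body are mutually adjacent and include no triangle. Their images therefore have a body in common. This defines a permutation $\tau$ of the bodies with
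$$\sigma(p_a-p_b)=\varepsilon_{ab}\,(p_{\tau a}-p_{\tau b}).$$
Summing around triangles shows that $\varepsilon_{ab}=\varepsilon$ is independent of the pair. From $\sigma^2=1$ we get $\tau^2=1$ and $\varepsilon=\pm1$. Comparing lengths shows that $\tau$ preserves the masses. Since $\sum m_ap_a=0$, it follows that $\varepsilon\sigma p_a=p_{\tau a}$. So $\varepsilon\sigma$ acts on $H$ by permuting components according to $\tau$.

If $\varepsilon=1$, the $\tau$-odd vectors form the line $\R x$. So $\tau$ is a transposition, and $L$ is (a). If $\varepsilon=-1$, the $\tau$-even vectors of $H$ form the line $\R x$. So $\tau$ has exactly two orbits. As $N\ge4$, we have $N=4$ and $\tau$ is a product of two transpositions. Then $L$ is (b).

{\it The cross-polytope.} The bodies $\pm\alpha_ie_i$ have mass $1/(2\alpha_i^2)$, because $\sum_a m_a\langle p_a,e_i\rangle^2=\langle e_i,e_i\rangle=1$. The directions are those of the $e_i$ and of the $\alpha_ie_i\pm\alpha_je_j$.

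The only planes containing four directions are the coordinate planes. A coordinate axis lies in $k-1\ge2$ of them, and any other direction lies in one. So $\sigma$ permutes the coordinate axes. It is a reflection, so after renumbering and changes of sign there are two possibilities.

Either $\sigma$ reverses $e_1$ and fixes the other $e_i$. Then $x=\pm e_1$, and $L$ is contained in (a).

Or $\sigma$ exchanges $e_1$ and $e_2$ and fixes the other $e_i$. Then $\alpha_1e_2+\alpha_3e_3$ spans a direction, so $\alpha_1=\alpha_2$ and the four corresponding masses are equal. Here $x$ is a multiple of $e_1-e_2$, and $L$ is (c). \qed

\section{Appendices}

\subsection{A note on angular momentum}

None of the non-planar solutions in (a)--(e) ends in total collision. Total collision requires the angular momentum $J$ to vanish, and it is classical that a flat solution with $J=0$ is planar \cite{Wintner}.

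Here is the computation. By (F1) we may work on an interval where the bodies span a plane, with unit normal $n(t)$. Differentiating $n\cdot q_a=0$ gives $n\cdot\dot q_a=-\dot n\cdot q_a$. Hence
$$J\cdot(n\times\dot n)=\sum m_a\big((n\cdot q_a)(\dot n\cdot\dot q_a)-(n\cdot\dot q_a)(\dot n\cdot q_a)\big)=\sum m_a(\dot n\cdot q_a)^2 .$$
If $J=0$, then $\dot n$ is orthogonal to $n$ and to all the bodies, so $\dot n=0$. In the setting of \cite{MY}, therefore, flat and planar solutions are the same thing.

\subsection{A note on symmetries}

A symmetry of a solution is an orthogonal map $g$ together with a permutation $\tau$ of equal masses, such that $q_{\tau a}(t)=gq_a(t)$ for all $a$ and $t$. The subsystems (a), (b) and (d) are fixed by the half-turn about the axis, the reflection in $f^\perp$, and $-I$, respectively. Subsystem (c) is fixed by all three. In each case the symmetries alone force the configuration into a plane.

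Now take a non-planar solution in (e) for which $|q_1|,|q_2|,|q_3|$ are distinct at some instant. At that instant a symmetry sends each $q_i$ to $\pm q_i$. The relation $q_1+q_2+q_3=0$ makes the three signs equal, so $\tau$ is the identity or the antipodal permutation. Then $gq_a(t)=\pm q_a(t)$ for all $a$ and $t$, with one fixed sign. These vectors span $\R^3$, so $g=\pm I$.

The fixed set of this symmetry is the nine-dimensional space of all triples $(q_1,q_2,q_3)$, most of which span $\R^3$. The symmetry is present for every central mass $m_0$. By \eqref{eq:hexagon}, the six-dimensional flat subspace $q_1+q_2+q_3=0$ is a subsystem only when $m_0=7m/4$.

\begin{thebibliography}{99}

\bibitem{ACS} A.~Albouy, H.~E. Cabral and A.~A. Santos, Some problems on the classical $n$-body problem, \emph{Celest. Mech. Dyn. Astron.} 113 (2012), 369--375.

\bibitem{AC} A.~Albouy and A.~Chenciner, Le probl\`eme des $n$ corps et les distances mutuelles, \emph{Invent. Math.} 131 (1998), 151--184.

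\bibitem{AK} A.~Albouy and V.~Kaloshin, Finiteness of central configurations of five bodies in the plane, \emph{Ann. of Math.} 176 (2012), 535--588.

\bibitem{Atkinson} M.~D. Atkinson, Primitive spaces of matrices of bounded rank. II, \emph{J. Austral. Math. Soc. Ser. A} 34 (1983), 306--315.

\bibitem{EH} D.~Eisenbud and J.~Harris, Vector spaces of matrices of low rank, \emph{Adv. Math.} 70 (1988), 135--155.

\bibitem{Jamison} R.~E. Jamison, Few slopes without collinearity, \emph{Discrete Math.} 60 (1986), 199--206.

\bibitem{MC} A.~Mitra and P.~M. Cao, Saari's conjecture for four equal masses in the plane, arXiv:2612.01111 (2026).

\bibitem{Moeckel} R.~Moeckel, A proof of Saari's conjecture for the three-body problem in $\R^d$, \emph{Discrete Contin. Dyn. Syst. Ser. S} 1 (2008), 631--646.

\bibitem{MY} R.~Montgomery and G.~Yu, Approach to total collision in the spatial 4-body problem, arXiv:2609.32088 (2026).

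\bibitem{Wintner} A.~Wintner, \emph{The Analytical Foundations of Celestial Mechanics}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
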